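\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate,fullpage,hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\newcommand\fg{\mathfrak g}
\newcommand\fp{\mathfrak p}
\newcommand\fn{\mathfrak n}
\newcommand\fa{\mathfrak a}
\newcommand\fm{\mathfrak m}
\newcommand\ft{\mathfrak t}
\newcommand\fh{\mathfrak h}
\newcommand\fl{\mathfrak l}
\newcommand\fu{\mathfrak u}
\newcommand\fr{\mathfrak r}
\newcommand\fs{\mathfrak s}
\newcommand\fw{\mathfrak w}
\newcommand\Fiv{\mathfrak f_{4(-20)}}
\newcommand\cU{\mathcal U}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cO{\mathcal O}
\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
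\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand\thethm{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[]{Graded hypoellipticity of invariant complexes\\ on parabolic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dave and Haller proved that the Bernstein--Gelfand--Gelfand (BGG) sequences attached to finite dimensional representations are graded Rockland.
We give a necessary and sufficient algebraic condition for an arbitrary complex of invariant differential operators on a real flag manifold to be graded Rockland, in any infinitesimal character.
For the BGG resolution of a dominant regular weight, integral or not, the condition says that every non-multipliable restricted root is the restriction of an integral root.
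This produces Rockland sequences resolving infinite dimensional modules in every real rank.
For split real forms we show that no such sequences exist.
The analytic ingredient is a reduction of the Rockland condition on a multigraded nilpotent group to the rays of its weights.
\end{abstract}

\maketitle

\section{Introduction and main results}

On a filtered manifold the Rockland condition takes the place of ellipticity.
For a sequence of operators it requires the symbol sequence to be exact in every non-trivial irreducible unitary representation of the osculating groups.
Its analytic consequences are by now well understood, see \cite{HN79,CGGP92,DH22} and the generalizations in \cite{AMY22,Mo26}.
Verifying it is another matter, because it consists of infinitely many spectral problems.

Dave and Haller \cite[Theorem~D]{DH22} verified it for the curved BGG sequences \cite{CSS01,CD01} of all regular parabolic geometries, extending work of Rumin \cite{Ru99}.
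Their proof is an induction on the dimension of the representation being resolved.
Many invariant complexes resolve infinite dimensional modules and are out of reach of this argument.
Among them are the BGG resolutions of non-integral weights \cite{GJ81} and the complexes for Dirac operators in several variables \cite{Fr07,Sa18}.
Some invariant complexes are not Rockland, as the tangential Cauchy--Riemann complex shows.

In this article we determine which invariant complexes are Rockland.
The rest of this section states the results and indicates how they are proved.

\subsection{Invariant complexes and their curved analogues}\label{SS:inv}

Let $\fg=\fg_{-r}\oplus\cdots\oplus\fg_r$ be a real $|r|$-graded semisimple Lie algebra with grading element $E$, see \cite{CS09}.
Put $\fp=\bigoplus_{j\geq0}\fg_j$ and $\fn=\bigoplus_{j<0}\fg_j$, and let $N$ be the simply connected group of $\fn$.
By an \emph{invariant complex} we mean a bounded complex of $\fg_\CC$-modules
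$$
\cdots\to C_{k+1}\to C_k\to\cdots,\qquad C_k=\cU(\fg_\CC)\otimes_{\cU(\fp_\CC)}V_k^*,
$$
where the $V_k$ are finite dimensional complex $\fp$-modules which are semisimple over $\fg_0$.
Dually, this is a complex of invariant differential operators on the flat model.
On the big cell $N$ these are left invariant operators
$$
D_k\in\cU(\fn_\CC)\otimes\Hom(V_k,V_{k+1}).
$$
We call $C$ \emph{Rockland} if $(\cH_\infty\otimes V_k,\pi(D_k))$ is exact for every non-trivial irreducible unitary representation $\pi$ of $N$.
Here $\cH_\infty$ is the space of smooth vectors.

Suppose $C$ is $P$-equivariant and $\mathcal G\to M$ is a regular parabolic geometry of type $(G,P)$.
Then $D_k$ defines a graded Heisenberg symbol between the filtered bundles $\mathcal G\times_PV_k$ and $\mathcal G\times_PV_{k+1}$.
By \cite[Section~4.1]{DH22} there are differential operators with these principal symbols, and we say that they form a sequence \emph{modelled on} $C$.
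We do not require it to be natural or to be a complex.
Such a sequence is graded Rockland if and only if $C$ is Rockland.
In that case the parametrices and maximal hypoelliptic estimates of \cite[Section~5]{DH22} apply to it.
The curved BGG sequences are modelled on resolutions of finite dimensional modules, see \cite[Section~4.6]{DH22}.

\subsection{The analytic result}

The operators $D_k$ are homogeneous for a whole torus of dilations, and this is all our analytic result uses.
Let $\fn$ be any graded nilpotent Lie algebra, and let $\fa$ be a space of commuting diagonalizable derivations containing the grading derivation.
We say that $H\in\fa$ \emph{isolates} a ray of $\fa$-weights if its kernel $\fn^0$ is the sum of the weight spaces on that ray.
Every ray can be isolated.
Taking coinvariants for the positive eigenspaces of $H$ turns an $\fa$-invariant complex $D$ on $N$ into a family of homogeneous complexes $D^{H,\nu}$ on $N^0=\exp\fn^0$, see Section~\ref{SS:ray}.

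\begin{thm}\label{thmA}
For each ray of weights choose an element $H$ isolating it.
Then $D$ is Rockland if and only if all the resulting complexes $D^{H,\nu}$ are Rockland.
\end{thm}

To prove sufficiency we modify a cocycle until it decays at an arbitrarily high exponential rate under $\exp(tH)$.
We then apply a homotopy conjugated by $\exp(tH)$.

\subsection{Classification of Rockland complexes}

For a parabolic geometry the groups $N^0$ are the nilpotent groups of real rank one, whose representations are explicit.
This leads to the following criterion, see Propositions~\ref{P:whit} and~\ref{P:verma} and Corollary~\ref{C:finite}.

\begin{thm}\label{thmB}
\begin{enumerate}[(a)]
\item
There is an explicit finite family of subalgebras $\fr\subseteq\fn_\CC$ with characters $\psi$, depending only on $(\fg,\fp)$, such that an invariant complex $C$ is Rockland if and only if all the complexes $\CC_\psi\otimes_{\cU(\fr)}C$ are acyclic.
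\item
Suppose $\fg$ has no ideal isomorphic to $\Fiv$.
There is an explicit finite family of parabolic subalgebras $\fl\oplus\fu\subseteq\fg_\CC$, with $[\fl,\fl]$ of type $A_1$, $A_1\times A_1$ or $A_2$, such that $C$ is Rockland if and only if none of the $\fl$-modules $H_k(\fu;C)$ has a simple Verma module as a subquotient.
For given $C$, this is equivalent to the exactness of finitely many explicit complexes of finite dimensional vector spaces.
\end{enumerate}
\end{thm}

For BGG resolutions the criterion can be evaluated in closed form.
Let $\fa\ni E$ be a maximal split abelian subalgebra of $\fg$, with restricted roots $\Sigma$.
Let $\fh\supseteq\fa$ be a complexified maximally split Cartan subalgebra, with roots $\Delta$ and a positive system adapted to $\fp$.
A weight $\lambda\in\fh^*$ is \emph{dominant regular} if $\langle\lambda,\alpha^\vee\rangle\notin\{0,-1,-2,\dots\}$ for all positive roots $\alpha$.
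Its integral roots are
$$
\Delta_\lambda=\{\alpha\in\Delta:\langle\lambda,\alpha^\vee\rangle\in\ZZ\}.
$$
If $\lambda$ is dominant regular and $\Delta_\lambda$ contains the roots of $\fg_0$, then the simple module $L(\lambda)$ of highest weight $\lambda-\rho$ has a BGG resolution $C(\lambda)$ by generalized Verma modules, see Section~\ref{SS:res}.

\begin{thm}\label{thmC}
The complex $C(\lambda)$ is Rockland if and only if every $\gamma\in\Sigma$ with $2\gamma\notin\Sigma$ is the restriction to $\fa$ of a root in $\Delta_\lambda$.
\end{thm}

The theorem of Dave and Haller is the case $\Delta_\lambda=\Delta$.
The condition also holds for non-integral weights of $\mathfrak{su}(p,q)$ with $p>q$, of $\mathfrak{so}(p,q)$ with $p-q\geq3$ odd, and of $\mathfrak{sp}(p,q)$.
In particular, the parabolic Dirac operator in any number of variables of odd dimension begins a Rockland complex, see Example~\ref{Ex:so}.
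For split real forms, on the other hand, their theorem has a converse.

\begin{thm}\label{thmD}
If $\fg$ is split, then an invariant complex is Rockland if and only if its homology is finite dimensional.
\end{thm}

\subsection{Related work and outlook}

Several special cases of Theorem~\ref{thmC} beyond \cite{DH22} were known.
In real rank one, the scalar cases follow from the spectral formulas of Folland--Stein \cite{FS74} and Cowling \cite{Co82}.
Goffeng \cite{Go24} observed that the method of \cite{DH22} applies to Dolbeault type BGG sequences of complex parabolic geometries.
In other directions, Cren \cite{Cr23} treated transverse BGG sequences on foliations, and Goffeng--Helffer \cite{GH24} studied the Rockland condition for systems of sub-Laplacians.
We are not aware of an earlier criterion for general invariant complexes.

Our proofs adapt some familiar ideas.
The induction over central quotients follows Helffer--Nourrigat \cite{HN79}, and the decay argument is modelled on Casselman's use of Jacquet modules \cite{Ca80}.
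The change of nilpotent subalgebra in Section~\ref{SS:par} is akin to root exchange for Whittaker models \cite{GGS17} and to hyperbolic localization \cite{Br03}.

Two things are left open.
For weights that are singular or not dominant, Theorem~\ref{thmB} gives a criterion, but we have no closed formula like Theorem~\ref{thmC}.
For $\Fiv$ we do not know an analogue of Theorem~\ref{thmB}(b); Theorems~\ref{thmB}(a) and~\ref{thmC} do include this case.

\subsection{Organization of the paper}

Section~\ref{S:ana} contains the proof of Theorem~\ref{thmA}.
In Section~\ref{S:alg} we deduce Theorems~\ref{thmB} and~\ref{thmD}.
Section~\ref{S:BGG} proves Theorem~\ref{thmC} and ends with examples.

\section{Rockland complexes on multigraded groups}\label{S:ana}

In this section $\fn=\fn_{-r}\oplus\cdots\oplus\fn_{-1}$ is any graded nilpotent Lie algebra, $N$ is its simply connected group, $\cU=\cU(\fn_\CC)$, and $E$ is the derivation acting by $j$ on $\fn_j$.
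We first express the Rockland condition by homotopies and then use them to prove Theorem~\ref{thmA}.

\subsection{Homotopies}

A \emph{homogeneous complex} consists of a finite dimensional space $V=\bigoplus_kV_k$, on whose summands $E$ acts diagonalizably with integer eigenvalues, and an $E$-invariant element $D\in\cU\otimes\End(V)$ which raises $k$ by one and satisfies $D^2=0$.
It defines a complex of free $\cU$-modules $C=\cU\otimes V^*$.
For every $\cU$-module $X$ we obtain a complex $X\otimes V=\Hom_\cU(C,X)$ with differential $D$.
The Rockland condition is defined as in Section~\ref{SS:inv}.

Let $\cE$ be the convolution algebra of compactly supported $\End(V)$-valued distributions on $N$.
It contains $\cU\otimes\End(V)$, and it acts on $X\otimes V$ for every smooth Fr\'echet representation $X$ of $N$.
The dilations $\delta_t=t^{-E}$ act on $N$ and on $V$, hence by automorphisms on $\cE$, and they fix $D$.
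We say that $T\in\cE$ has \emph{order} $s$ if it is smooth away from the identity and $\delta_tT-t^sT$ is smooth for all $t>0$.
Its matrix entry from $E$-weight $p$ to $E$-weight $q$ then has Heisenberg order $s+q-p$.
Orders add under convolution.
Kernels of sufficiently negative order are integrable, by \cite[Lemma~3.6]{DH22}.

\begin{lemma}[Homotopy]\label{L:homotopy}
Suppose that, for every non-trivial irreducible unitary representation, the image of $D$ on $\cH_\infty\otimes V$ is dense in its kernel for the Fr\'echet topology.
Then there exist $h\in\cE$ of order zero, lowering $k$ by one, and a smooth $\kappa\in\cE$ such that
\begin{equation}\label{E:homotopy}
Dh+hD=1-\kappa.
\end{equation}
\end{lemma}

\begin{proof}
We compute modulo smooth kernels, that is, with cosymbols.
We use two results of \cite[Theorems~6.1 and~6.2]{CGGP92}, in the form of \cite[Lemmas~3.9 and~3.13]{DH22}.
There are invertible scalar cosymbols of every order.
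A matrix of cosymbols of one order is left invertible if it is injective on smooth vectors in all non-trivial irreducible unitary representations.

Conjugate $D$ by a diagonal matrix of invertible cosymbols to a matrix $D'$ whose entries have Heisenberg order zero.
Cosymbols act continuously on $\cH_\infty$, so $D'$ inherits the density hypothesis.
Hence $B=D'D'^*+D'^*D'$ is injective on each $\cH_\infty\otimes V$.
It is therefore left invertible and, being selfadjoint, invertible.
Since $B$ commutes with $D'$, the cosymbol $h'=D'^*B^{-1}$ satisfies $D'h'+h'D'=1$.
Conjugate back and choose a compactly supported representative.
\end{proof}

A vector $v$ in a smooth Fr\'echet representation will be called \emph{tempered} if $g\mapsto p(gv)$ grows at most polynomially for every continuous seminorm $p$.
All vectors in $\cH_\infty$ are tempered.

\begin{lemma}[Oscillation]\label{L:osc}
Assume \eqref{E:homotopy}.
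Let $X$ be a smooth Fr\'echet representation of $N$, let $Z\in\fn_{-d}$, and let $F\subseteq X$ be a finite dimensional space of tempered vectors with $ZF=F$.
Then every $v\in F\otimes V$ with $Dv=0$ lies in $D(X\otimes V)$.
\end{lemma}

\begin{proof}
Let $\varphi\in\cE$ be smooth.
For every $m$ we can write $v=Z^mv_m$ with $v_m\in F\otimes V$, and then
$$
(\delta_t\varphi)v=t^{-md}\,\delta_t(\varphi Z^m)v_m.
$$
For $t\geq1$ the kernel $\delta_t(\varphi Z^m)$ is supported in a homogeneous ball of radius $O(t)$.
Its $L^1$ norm is $O(t^c)$, where $c$ depends only on $V$.
As $F$ is finite dimensional, the growth exponent of $p(gv_m)$ is bounded independently of $m$.
Hence $(\delta_t\varphi)v=O(t^{-\infty})$ in every seminorm.

Apply this to $\varphi=\kappa$ and to $\varphi=\delta_2h-h$.
We find that $(\delta_{2^j}\kappa)v\to0$ and that $(\delta_{2^j}h)v$ converges as $j\to\infty$.
Now pass to the limit in $v=D(\delta_{2^j}h)v+(\delta_{2^j}\kappa)v$.
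\end{proof}

In a non-trivial irreducible unitary representation, the lowest $\fn_{-d}$ that acts non-trivially acts by scalars.
Thus Lemma~\ref{L:osc} applies to all cocycles in $\cH_\infty\otimes V$.
Consequently, the Rockland condition, the density hypothesis of Lemma~\ref{L:homotopy}, and the existence of a homotopy \eqref{E:homotopy} are all equivalent.

\subsection{Restriction to a ray}\label{SS:ray}

Let $\fa\ni E$ be a real vector space acting by commuting diagonalizable derivations on $\fn$.
Suppose it also acts diagonalizably, with real weights, on each $V_k$, and that $D$ is invariant.
Let $H\in\fa$ isolate a ray, and write $\fn=\fn^+\oplus\fn^0\oplus\fn^-$ according to the sign of the eigenvalues of $H$.
Put $\fr=\fn^+\oplus\fn^0$.
Gradings in this subsection refer to the eigenvalues of $H$, and enveloping algebras are complexified.

By the Poincar\'e--Birkhoff--Witt theorem,
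$$
C/\fn^+C\cong\cU(\fn^0)\otimes\cU(\fn^-)\otimes V^*.
$$
The component of degree $\nu$ is a complex of free $\cU(\fn^0)$-modules of finite rank.
It defines a homogeneous complex $(V^{H,\nu},D^{H,\nu})$ on $N^0$.

\begin{definition}[Negligible modules]
A $\cU(\fn^0)$-module $Y$ is \emph{negligible} if $Y\otimes V^{H,\nu}$ is exact for every $\nu$.
\end{definition}

If two terms of a short exact sequence are negligible, so is the third.
We only consider graded modules $Y=\bigoplus_cY^c$ with finitely many degrees below any given bound.
For such a $\cU(\fr)$-module let $I(Y)$ be the span of the homogeneous elements of $\Hom_{\cU(\fr)}(\cU,Y)$.
This is a graded $\cU$-module, and the functor $I$ is exact.
If $Y$ is concentrated in one degree, then $\fn^+$ acts trivially on it and
\begin{equation}\label{E:IY}
I(Y)\otimes V=\bigoplus_\nu Y\otimes V^{H,\nu}
\end{equation}
as complexes.

\begin{lemma}\label{L:negl}
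If $X$ is a graded $\cU$-module and every $X^c$ is negligible, then $X\otimes V$ is exact.
\end{lemma}

\begin{proof}
Let $Y$ be a graded $\cU(\fr)$-module with negligible components.
Its filtration by the submodules $\bigoplus_{b\geq c}Y^b$ induces a finite filtration in each degree of $I(Y)\otimes V$.
By \eqref{E:IY} this complex is exact.

The relative standard complex $\cU\otimes_{\cU(\fr)}\Lambda^j(\fn/\fr)$ is a graded resolution of the trivial module, see \cite[Section~9]{BGG75}.
Applying the graded functor $\Hom_\CC(-,X)$ gives a finite exact sequence of $\cU$-modules
$$
0\to X\to I(X)\to I\bigl(X\otimes(\fn/\fr)^*\bigr)\to I\bigl(X\otimes\Lambda^2(\fn/\fr)^*\bigr)\to\cdots\to0.
$$
Since $\fn^0$ acts nilpotently on $\fn/\fr$, each component of $X\otimes\Lambda^j(\fn/\fr)^*$ is a finite extension of components of $X$, hence negligible.
Thus all terms to the right of $X$ give exact complexes, and so does $X$.
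\end{proof}

\subsection{The reduction theorem}

The following two propositions together give Theorem~\ref{thmA}.

\begin{proposition}[Necessity]
If $D$ is Rockland and $H$ isolates a ray, then every $D^{H,\nu}$ is Rockland.
\end{proposition}

\begin{proof}
Let $Y$ be the space of smooth vectors of a non-trivial irreducible unitary representation $\pi$ of $N^0$.
Extend $\pi$ to $R=\exp\fr$, trivially on $\exp\fn^+$.
Choose an $E$-homogeneous $Z\in\fn^0$ with $\pi(Z)=i\tau\neq0$.
The group $N$ acts smoothly by right translations on
$$
X=\{f\in C^\infty(N,Y):f(rg)=\pi(r)f(g)\text{ for all }r\in R\}.
$$
Put $N^-=\exp\fn^-$.
The multiplication $R\times N^-\to N$ is a local diffeomorphism at the identity and commutes with dilations.
Hence it is a diffeomorphism, polynomial in both directions, and $X\cong C^\infty(N^-,Y)$.

Let $X_{\rm pol}$ be the subspace of $Y$-valued polynomials on $N^-$.
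We have $f(xg)=\pi(r)f(y)$, where $r\in R$ and $y\in N^-$ depend polynomially on $x$ and $g$.
This shows that $X_{\rm pol}$ is a $\cU$-submodule consisting of tempered vectors.
For $z\in N^0$ and $x\in N^-$ we have $f(xz)=\pi(z)f(z^{-1}xz)$.
Thus $Z-i\tau$ acts locally nilpotently on $X_{\rm pol}$.
By Lemma~\ref{L:osc}, every cocycle in $X_{\rm pol}\otimes V$ is a coboundary in $X\otimes V$.

The Taylor map $f\mapsto(u\mapsto(uf)(e))$ is a $\cU$-homomorphism
$$
X\to\Hom_{\cU(\fr)}(\cU,Y)=\prod_cI(Y)^c,
$$
and it maps $X_{\rm pol}$ bijectively onto $I(Y)$.
Hence a homogeneous cocycle in $I(Y)\otimes V$ has a primitive in $\prod_cI(Y)^c\otimes V$.
The homogeneous component of the same degree is a primitive too.
By \eqref{E:IY}, all $Y\otimes V^{H,\nu}$ are exact.
\end{proof}

\begin{proposition}[Sufficiency]
Suppose that every ray is isolated by some $H$ for which all $D^{H,\nu}$ are Rockland.
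Then $D$ is Rockland.
\end{proposition}

\begin{proof}
Choose a basis $Z_1,\dots,Z_n$ of $\fn$ consisting of $\fa$-weight vectors, ordered by increasing $E$-weight.
Then $Z_1,\dots,Z_j$ span an ideal, and $Z_{j+1}$ is central in the quotient.
Let $N^{(j)}$ denote the quotient group.
We show by descending induction that the image of $D$ is Rockland on $N^{(j)}$.
For $j=n$ there is nothing to prove.

Assume the claim for $j+1$ and put $Z=Z_{j+1}\in\fn_{-d}$.
Let $X=\cH_\infty$ for an irreducible unitary representation of $N^{(j)}$ in which $Z$ acts by $i\tau\neq0$.
By Lemmas~\ref{L:homotopy} and~\ref{L:osc} it suffices to show that every cocycle $v\in X\otimes V$ is a limit of coboundaries.
Take $H$ as in the hypothesis for the ray containing the weight of $Z$, so that $Z\in\fn^0$.
Let $X_c=\cU_{\geq c}X$, where $\cU_{\geq c}$ is spanned by the elements of $H$-degree at least $c$.

\emph{Step 1. For every $c$, the cocycle $v$ is cohomologous to some $v_c\in X_c\otimes V$.}
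We have $X_c=X$ for $c\leq0$.
For $c>0$, the Poincar\'e--Birkhoff--Witt theorem gives $X_c=F_cX$.
Here $F_c\subseteq\cU(\fn^+)$ is the finite dimensional space spanned by the degrees in $[c,c+c_0]$, and $c_0$ bounds the degrees in $\fn^+$.
The multiplication $F_c\otimes X\to X$ is continuous and $N^0$-equivariant.
With the quotient topology from $F_c\otimes X$, the space $X_c$ is therefore a smooth Fr\'echet representation of $N^0$ all of whose vectors are tempered.
The element $Z$ acts on it by $i\tau$.
Lemma~\ref{L:osc}, applied to each $D^{H,\nu}$, shows that $X_c$ is negligible.

The filtration $X_c$ jumps only at degrees of $\cU(\fn^+)$, which form a discrete subset of $[0,\infty)$.
The associated graded $\gr X$ is thus a graded $\cU$-module with negligible components, and $\gr X\otimes V$ is exact by Lemma~\ref{L:negl}.
This is the associated graded complex of $X\otimes V$ for the total filtration.
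Hence finitely many corrections by coboundaries move $v$ arbitrarily far into the filtration.

\emph{Step 2. The identity of $X\otimes V$ is homotopic to kernels of very negative order.}
Since $Z$ is central on $N^{(j)}$, we can form the mapping cone
$$
\begin{pmatrix}D&0\\Z&-D\end{pmatrix}.
$$
It is homogeneous after shifting the $E$-weights of the second copy of $V$ by $d$.
It is exact in the irreducible representations where $Z\neq0$, because there $Z$ is invertible.
In the other non-trivial ones it is exact by the induction hypothesis.
The upper left entry of its homotopy formula \eqref{E:homotopy} reads
$$
Dh+hD+bZ=1-\kappa,
$$
where $b$ has order $-d$ and $\kappa$ is smooth.
Put $K=i\tau b+\kappa$, a kernel of order $-d$.

The automorphisms $a_t=\exp(tH)$ of $\cE$ fix both $D$ and $Z$.
Therefore $a_tK$ acts on $X\otimes V$ as $1-D(a_th)-(a_th)D$.
It follows that $(a_tK^m)v_c$ is cohomologous to $v$, for all $t$, $m$ and $c$.

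\emph{Step 3. These cocycles can be made small.}
The topology of $X\otimes V$ is given by the Hilbert norms $\|u'\cdot\|$, where $u'\in\cU$ is $\fa$-homogeneous.
Fix finitely many such $u'$, and let $c'$ be a lower bound for their $H$-degrees.
Push-forward by an automorphism of the group preserves $L^1$ norms.
Hence $\|a_tT\|_{L^1}=O(e^{c_1t})$ as $t\to\infty$ for every integrable $T\in\cE$, where $c_1$ depends only on the eigenvalues of $H$ on $V$.

Choose $c>c_1-c'$ and write $v_c=\sum_iu_ix_i$, with $x_i\in X\otimes V$ and $\fa$-homogeneous $u_i\in\cU_{\geq c}$.
Then choose $m$ so large that all $u'K^mu_i$ are integrable.
By unitarity, for $t\geq0$,
$$
\|u'(a_tK^m)v_c\|\leq e^{-(c+c')t}\sum_i\|a_t(u'K^mu_i)\|_{L^1}\|x_i\|=O\bigl(e^{(c_1-c-c')t}\bigr).
$$
Thus the coboundaries $v-(a_tK^m)v_c$ approximate $v$ in the given seminorms.
\end{proof}

\section{An algebraic Rockland criterion}\label{S:alg}

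We return to an invariant complex $C$ and prove Theorems~\ref{thmB} and~\ref{thmD}.
Theorem~\ref{thmA} leaves only characters and Schr\"odinger representations to be considered.
We replace them by Lie algebra homology, and then use that $C$ is a complex of $\fg_\CC$-modules.

\subsection{Test data}\label{SS:test}

Choose a Cartan involution sending $E$ to $-E$, and a maximal abelian subspace $\fa\ni E$ of its $(-1)$-eigenspace.
Let $\fm\oplus\fa$ be the centralizer of $\fa$, let $\ft\subseteq\fm$ be a Cartan subalgebra, and put $\fh=(\ft\oplus\fa)_\CC$.
We write $\fg_\gamma$ for the restricted root spaces.
The weights of $\fa$ on $V$ may be complex.
However, $D$ splits according to their classes modulo the lattice generated by $\Sigma$.
After shifting the weights of each summand by a constant, Section~\ref{S:ana} applies.

The rays of weights of $\fn$ correspond to the indivisible $\beta\in\Sigma$ with $\beta(E)>0$, and
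$$
\fn^0=\fg_{-\beta}\oplus\fg_{-2\beta}.
$$
For each such $\beta$ fix any $H\in\ker\beta$ on which only the multiples of $\beta$ in $\Sigma$ vanish.
The spaces $\fg_{\pm\beta}$ generate a simple algebra $\fg(\beta)$ of real rank one.
The algebra $\fm$ is the sum of $\fm\cap\fg(\beta)$ and an ideal commuting with $\fg(\beta)$.

The group $N^0$ is abelian or of Heisenberg type, see \cite{CDKR91}.
Its non-trivial irreducible unitary representations $\pi_\xi$ correspond to the non-zero $\xi\in\fg_{-\gamma}^*$ with $\gamma\in\{\beta,2\beta\}$.
For $\gamma=\beta$ the representation is the character $e^{i\xi}$.
For $\gamma=2\beta$ it is the Schr\"odinger representation with central character $e^{i\xi}$.

The simply connected group of $\fm\oplus\fa$ preserves $D$ and $H$, and it is transitive on $\fg_{-\gamma}^*\setminus0$ up to sign.
So it suffices to consider one pair $\pm\xi$ for each $\gamma\in\Sigma$ with $\gamma(E)>0$.
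We choose it such that $\ft_\xi=\ft\cap\fm_\xi$ is a Cartan subalgebra of the stabilizer $\fm_\xi$.
These finitely many $\xi$ are the \emph{test data}.
The table lists the possible cases.
Its last column gives the dimensions of the $\ft_\xi$-fixed subspaces of $\fg_{-\beta}$ and $\fg_{-2\beta}$.
\begin{equation}\label{E:table}
\begin{array}{c|c|c|c|c}
\fg(\beta)&\fm\cap\fg(\beta)&\gamma&\fm_\xi\cap\fg(\beta)&\text{fixed dimensions}\\\hline
\mathfrak{so}(n+1,1),\ n\text{ odd}&\mathfrak{so}(n)&\beta&\mathfrak{so}(n-1)&1,0\\
\mathfrak{so}(n+1,1),\ n\text{ even}&\mathfrak{so}(n)&\beta&\mathfrak{so}(n-1)&2,0\\\hline
\mathfrak{su}(n+1,1)&\mathfrak u(n)&\beta&\mathfrak u(n-1)&2,1\\
&&2\beta&\mathfrak u(n)&0,1\\\hline
\mathfrak{sp}(n+1,1)&\mathfrak{sp}(1)\oplus\mathfrak{sp}(n)&\beta&\mathfrak{sp}(1)\oplus\mathfrak{sp}(n-1)&2,1\\
&&2\beta&\mathfrak u(1)\oplus\mathfrak{sp}(n)&0,1\\\hline
\Fiv&\mathfrak{so}(7)&\beta&\operatorname{Lie}(G_2)&2,1\\
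&&2\beta&\mathfrak{su}(4)&0,1
\end{array}
\end{equation}
We call a test datum \emph{exceptional} if it belongs to the last row.
This happens only if $\fg(\beta)\cong\Fiv$ is an ideal of $\fg$.

If $\gamma=2\beta$, then $\xi([\cdot,\cdot])$ is a K\"ahler form on $\fg_{-\beta}$ for an $\fm_\xi$-invariant complex structure.
Write $(\fg_{-\beta})_\CC=\fw\oplus\bar\fw$, where $\fw$ acts in $\pi_\xi$ by creation operators.
For $\mathfrak{su}(n+1,1)$ and $\mathfrak{sp}(n+1,1)$ the complex structure is $\ad J$, for an element $J$ in the centre of $\fm_\xi$.
In the exceptional case $\fw$ is a four dimensional irreducible module of $\mathfrak{su}(4)$.
Put
$$
\fr_\xi=\begin{cases}\fn^+_\CC\oplus\fn^0_\CC&\text{if }\gamma=\beta,\\
\fn^+_\CC\oplus\fw\oplus(\fg_{-2\beta})_\CC&\text{if }\gamma=2\beta.\end{cases}
$$
Let $\psi$ be the functional $i\xi$, extended by zero on all other restricted root spaces and on $\fm\oplus\fa$.
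It is a character of $\fr_\xi$.

For a Lie algebra $\fs$ with character $\psi$ and a complex of modules $K$, we let $H_*(\fs,\psi;K)$ denote the homology of the total Chevalley--Eilenberg complex $\Lambda\fs\otimes K\otimes\CC_{-\psi}$.
It depends only on the quasi-isomorphism class of $K$, and we omit $\psi$ if it vanishes.
For $\fs\subseteq\fn_\CC$ the modules $C_k$ are $\cU(\fs)$-free, so $H_*(\fs,\psi;C)$ is the homology of $\CC_\psi\otimes_{\cU(\fs)}C$.

\begin{proposition}[Whittaker criterion]\label{P:whit}
An invariant complex $C$ is Rockland if and only if $H_*(\fr_\xi,\psi;C)=0$ for all test data $\xi$.
\end{proposition}

\begin{proof}
Let $Y$ be the space of smooth vectors of $\pi_\xi$.
By Theorem~\ref{thmA} and Lemmas~\ref{L:homotopy} and~\ref{L:osc}, two implications suffice.
If all $Y\otimes V^{H,\nu}$ are exact, then the homology vanishes.
If the homology vanishes, then coboundaries are dense among the cocycles of each $Y\otimes V^{H,\nu}$.

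For $\gamma=\beta$ both are clear, because the dual of $\CC_\psi\otimes_{\cU(\fr_\xi)}C$ is $\prod_\nu Y\otimes V^{H,\nu}$.
For $\gamma=2\beta$ we use the Fock model
$$
\bigoplus_jS^j\fw\subseteq Y\subseteq\hat Y:=\prod_jS^j\fw.
$$
The vacuum coefficient identifies $\hat Y$ with the $\fn^0$-module coinduced from the character $\psi$ of $\fw\oplus(\fg_{-2\beta})_\CC$.
Hence the dual of $\CC_\psi\otimes_{\cU(\fr_\xi)}C$ is $\prod_\nu\hat Y\otimes V^{H,\nu}$.

Fix $\nu$.
The differential commutes with $\fm_\xi$.
Each irreducible $\fm_\xi$-module occurs in $S^j\fw\otimes V^{H,\nu}$ for only finitely many $j$.
This follows from the eigenvalues of $J$ or, in the exceptional case, from the fact that the $S^j\fw$ are distinct irreducible modules.
Thus $\hat Y\otimes V^{H,\nu}$ is the product of its isotypic subcomplexes, and these are finite dimensional.

Give $V^{H,\nu}$ an $[\fm,\fm]$-invariant inner product for which the weight spaces of the centre of $\fm$ are orthogonal.
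Then the isotypic projections are orthogonal and commute with the number operator.
So the isotypic expansion of every element of $Y\otimes V^{H,\nu}$ converges in the Fr\'echet topology.
If $Y\otimes V^{H,\nu}$ is exact, then so is every isotypic summand, and hence their product.
Conversely, if the product is exact, then the partial sums of the expansion of a cocycle are coboundaries.
\end{proof}

\subsection{Passage to parabolic subalgebras}\label{SS:par}

Let $\fl=\fl_\xi$ be the centralizer of $\ft_\xi\oplus\ker\beta$ in $\fg_\CC$.
In every row of \eqref{E:table} the centralizer of $\ft_\xi$ in $\fm$ is $\ft$.
Hence all roots of $\fl$ restrict to non-zero multiples of $\gamma$, and $\fl\cap\fp_\CC$ is a Borel subalgebra of $\fl$ with opposite nilradical $\fn_\fl=\fl\cap\fn_\CC$.
By the last column, $[\fl,\fl]$ has type
\begin{itemize}
\item $A_1$ if $2\gamma\notin\Sigma$ and $\dim\fg_\gamma$ is odd,
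\item $A_1\times A_1$ if $2\gamma\notin\Sigma$ and $\dim\fg_\gamma$ is even,
\item $A_2$ if $2\gamma\in\Sigma$.
\end{itemize}
The character $\psi$ of $\fn_\fl$ is non-degenerate, that is, non-zero on each negative simple root space.
Indeed, $\xi$ is real and non-zero on the $\ft_\xi$-fixed subspace, and when there are two simple root spaces they are complex conjugate.

Suppose $\xi$ is not exceptional.
Choose a small $H'\in i\ft_\xi$ such that $H_\xi=H+H'$ has centralizer $\fl$, and such that each root which is non-zero on $H$ has the same sign on $H_\xi$.
If $\gamma=2\beta$, we take $H'$ close to a multiple of $iJ$, so that $H_\xi$ is positive on $\fw$ and negative on $\bar\fw$.
Let $\fu=\fu_\xi$ be the sum of the positive eigenspaces of $\ad H_\xi$.
The algebras $\fl_\xi\oplus\fu_\xi$ are the parabolic subalgebras of Theorem~\ref{thmB}(b).

\begin{lemma}\label{L:chain}
Let $\fs'\subseteq\fs$ be nilpotent subalgebras of $\fg_\CC$ spanned by root vectors.
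Let $\psi$ be a character of $\fs$ which vanishes on the root vectors outside $\fs'$.
Let $K$ be a bounded complex of $\fh$-semisimple, locally $\fp$-finite $\fg_\CC$-modules.
\begin{enumerate}[(a)]
\item If $H_*(\fs',\psi;K)=0$, then $H_*(\fs,\psi;K)=0$.
\item The converse holds if all root vectors of $\fs$ outside $\fs'$ lie in $\fp_\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
A proper subalgebra of a nilpotent algebra is properly contained in its normalizer, and here the normalizer is $\fh$-stable.
Thus there is a chain $\fs'=\fs_0\subset\fs_1\subset\cdots\subset\fs$ in which $\fs_i$ is an ideal of $\fs_{i+1}=\fs_i\oplus\CC x_i$ and $x_i$ is a root vector.
We have long exact sequences
\begin{equation}\label{E:les}
\cdots\to H_k(\fs_i,\psi;K)\xrightarrow{x_i}H_k(\fs_i,\psi;K)\to H_k(\fs_{i+1},\psi;K)\to H_{k-1}(\fs_i,\psi;K)\to\cdots.
\end{equation}
So $H_*(\fs_{i+1},\psi;K)$ vanishes if and only if $x_i$ acts bijectively on $H_*(\fs_i,\psi;K)$.
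This gives (a).
In (b) each $x_i$ acts locally nilpotently, and is therefore bijective only on the zero space.
\end{proof}

We use the following theorem of Kostant \cite{Ko78}, see also \cite{Ba97}.
For non-degenerate $\psi$, the functor $H_0(\fn_\fl,\psi;-)$ is exact on the category $\cO$ of $\fl$, and it is non-zero on a simple module if and only if that module is a Verma module.
The higher homology vanishes on $\cO$, because projective objects are $\cU(\fn_\fl)$-free.

\begin{proposition}[Verma criterion]\label{P:verma}
Let $\xi$ be a non-exceptional test datum.
Then $H_*(\fr_\xi,\psi;C)=0$ if and only if the $\fl$-module $H_*(\fu;C)$ has no simple Verma module as a subquotient.
\end{proposition}

\begin{proof}
Put $\fs=\fu\oplus\fn_\fl$ and $\fs'=\fs\cap\fn_\CC$.
Then $\fs'$ is the non-negative part of $\fn_\CC$ for $H_\xi$, and $\fs'\subseteq\fr_\xi$ by the choice of $H'$.
Let $\fn_{<0}$ be the negative part of $\fn_\CC$.
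The character $\psi$ is invariant under $H_\xi$, so $H_\xi$ acts on the complex
\begin{equation}\label{E:small}
\CC_\psi\otimes_{\cU(\fs')}C\cong\cU(\fn_{<0})\otimes V^*.
\end{equation}
Its eigenspaces are finite dimensional, and only finitely many eigenvalues have real part above any given bound.

Consider a chain from $\fs'$ to $\fr_\xi$ as in the proof of Lemma~\ref{L:chain}.
Each $H_*(\fs_i,\psi;C)$ is a subquotient of \eqref{E:small}, and each $x_i$ lowers the eigenvalues of $H_\xi$.
Hence $x_i$ can only be surjective if this homology is zero.
By \eqref{E:les}, $H_*(\fr_\xi,\psi;C)$ vanishes if and only if $H_*(\fs',\psi;C)$ does.
By Lemma~\ref{L:chain} this is in turn equivalent to $H_*(\fs,\psi;C)=0$.

The $\fl$-modules $H_k(\fu;C)$ are $\fh$-semisimple and locally finite for $\fl\cap\fp_\CC$.
They are therefore unions of submodules in $\cO$.
By Kostant's theorem the Hochschild--Serre spectral sequence collapses, and
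\begin{equation}\label{E:HS}
H_k(\fs,\psi;C)=H_0\bigl(\fn_\fl,\psi;H_k(\fu;C)\bigr).
\end{equation}
By the same theorem, the right hand side vanishes exactly when $H_k(\fu;C)$ has no simple Verma subquotient.
\end{proof}

Next recall the Casselman--Osborne theorem, see \cite{CO75} and \cite[Theorem~7.56]{KV95}.
If a $\fg_\CC$-module $K$ has infinitesimal character $\mu$, then $H_*(\fu;K)$ is annihilated by an ideal of finite codimension in the centre of $\cU(\fl)$.
Its generalized infinitesimal characters are among the $w\mu+\rho_\fu$, where $w$ runs through the Weyl group $W$ and $\rho_\fu$ is half the sum of the roots of $\fu$.

\begin{corollary}[Finite test]\label{C:finite}
For non-exceptional $\xi$, the conditions in Proposition~\ref{P:verma} hold if and only if the finite dimensional subcomplexes of \eqref{E:small} with $H_\xi$-eigenvalues
$$
(w\mu+\rho_\fu)(H_\xi)-\tr\bigl(\ad H_\xi|_{\fu\cap\fp_\CC}\bigr)
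$$
are exact.
Here $w\in W$, and $\mu$ runs through the infinitesimal characters of the composition factors of the $C_k$.
\end{corollary}

\begin{proof}
We have seen that the conditions are equivalent to the exactness of \eqref{E:small}.
If it is not exact, let $c$ be an eigenvalue of maximal real part on its homology.
In the chain from $\fs'$ to $\fs$ every $x_i$ has positive weight, so it annihilates the classes whose eigenvalue has maximal real part.
By \eqref{E:les}, such a class lifts to $H_*(\fs_{i+1},\psi;C)$.
Its eigenvalue increases by the weight of $x_i$ and again has maximal real part.
Hence $c+\tr(\ad H_\xi|_{\fu\cap\fp_\CC})$ is an eigenvalue on $H_*(\fs,\psi;C)$, and by \eqref{E:HS} on $H_*(\fu;C)$.
Now apply the Casselman--Osborne theorem.
\end{proof}

This completes the proof of Theorem~\ref{thmB}.

\subsection{Split real forms}

For split $\fg$ the tests at the simple roots already decide the matter.

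\begin{proof}[Proof of Theorem~\ref{thmD}]
If $H_*(C)$ is finite dimensional, then so is each $H_*(\fu;C)$, and $C$ is Rockland by Theorem~\ref{thmB}(b).

Conversely, let $C$ be Rockland and let $\beta$ be a simple root with $\beta(E)>0$.
We may choose $H$ to be negative on the other simple roots.
Then $H_\xi=H$, and $[\fl,\fl]$ is the copy of $\mathfrak{sl}_2$ belonging to $\beta$.
The eigenspaces of $H$ on $C$ are $\fl$-modules of finite length, and only finitely many eigenvalues have real part below any given bound.

Suppose some eigenspace of $H$ on $H_*(C)$ is infinite dimensional, and take such an eigenvalue $c$ of minimal real part.
Consider the spectral sequence from $\Lambda^i\fu\otimes H_j(C)$ to $H_{i+j}(\fu;C)$.
The $c$-eigenspaces of the terms with $i>0$ are finite dimensional.
Hence the $c$-eigenspace of $H_*(\fu;C)$ is infinite dimensional.
As it has finite length, it has a simple Verma subquotient, contradicting Theorem~\ref{thmB}(b).

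Thus $\fg_{-\beta}$ acts locally nilpotently on $H_*(C)$.
The same is true for the simple roots with $\beta(E)=0$, since then $\fg_{-\beta}\subseteq\fp$.
A module in $\cO$ with this property for all simple roots is finite dimensional.
\end{proof}

\section{BGG sequences of non-integral weights}\label{S:BGG}

In this section we evaluate the criterion for the modules $L(\lambda)$ and prove Theorem~\ref{thmC}.
Throughout, $\lambda$ is dominant regular and $\Delta_\lambda$ contains the roots of $\fg_0$.

\subsection{The resolutions}\label{SS:res}

Let $M(\mu)$ and $M_\fp(\mu)$ denote the Verma module and the generalized Verma module of highest weight $\mu-\rho$.
Let $W_\lambda$ be the Weyl group of $\Delta_\lambda$, with its own length function $\ell$.
The simple roots of $\fg_0$ are simple in $\Delta_\lambda$.
Let $W_\lambda^\fp$ consist of those $w\in W_\lambda$ for which $w\lambda$ is dominant for $\fg_0$.
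Then $L(\lambda)$ has a resolution $C(\lambda)$ with
$$
C(\lambda)_k=\bigoplus_{w\in W_\lambda^\fp,\ \ell(w)=k}M_\fp(w\lambda),
$$
and
\begin{equation}\label{E:char}
\ch L(\lambda)=\sum_{w\in W_\lambda}(-1)^{\ell(w)}\ch M(w\lambda).
\end{equation}

For integral $\lambda$ the resolution is due to Bernstein--Gelfand--Gelfand \cite{BGG75} and Lepowsky \cite{Le77}.
The general case follows from a theorem of Soergel, see \cite[Theorem~11]{So90} or \cite[Section~13.13]{Hu08}.
It states that the block of $L(\lambda)$ in $\cO$ is equivalent to the principal block of a semisimple algebra with Weyl group $W_\lambda$, in a way that matches Verma modules and simple modules with the same label.
Generalized Verma modules are matched as well, since $M_\fp(w\lambda)$ is the quotient of $M(w\lambda)$ by the images of the $M(sw\lambda)$, with $s$ a simple reflection of $\fg_0$.
So we can transport Lepowsky's resolution of the trivial module.

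\subsection{Nilpotent homology}

We do not compute $H_*(\fu;L(\lambda))$.
Instead we use that tensor products of $L(\lambda)$ with finite dimensional modules never have singular components, and show that the homology inherits this property.

\begin{proposition}\label{P:BGG}
Let $\xi$ be a non-exceptional test datum.
Then $H_*(\fu;L(\lambda))$ has no simple Verma subquotient if and only if some root of $\fl$ lies in $\Delta_\lambda$.
\end{proposition}

\begin{proof}
Put $L=L(\lambda)$ and $X=H_*(\fu;L)$.
The weights of $X$ differ from $\lambda$ by integral weights.
So a root of $\fl$ is integral for a subquotient of $X$ exactly when it lies in $\Delta_\lambda$.

The highest weight vector gives $H_0(\fu\cap\fn_\CC;L)\neq0$, so $X\neq0$ by Lemma~\ref{L:chain}(b).
If no root of $\fl$ is integral, then every simple subquotient of $X$ is a Verma module.
This proves one implication.

For the other one, let $F$ be a finite dimensional $\fg_\CC$-module with weight multiplicities $m(\eta)$.
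By \eqref{E:char},
$$
\ch(L\otimes F)=\sum_\eta m(\eta)\sum_{w\in W_\lambda}(-1)^{\ell(w)}\ch M\bigl(w(\lambda+\eta)\bigr).
$$
If $\lambda+\eta$ is singular, it is fixed by a reflection in $W_\lambda$ and the inner sum vanishes.
Hence all generalized infinitesimal characters of $L\otimes F$ are regular.

Consider $\fl$-modules $Y$ annihilated by an ideal of finite codimension in the centre of $\cU(\fl)$.
This class is stable under tensoring with finite dimensional modules.
Let $Y^{\rm sing}$ be the sum of the components whose infinitesimal character is singular for $\fl$.
This is an exact functor.
Since $\rho_\fu$ is orthogonal to the roots of $\fl$, the Casselman--Osborne theorem gives
\begin{equation}\label{E:nosing}
H_*(\fu;L\otimes F)^{\rm sing}=0.
\end{equation}
It also shows that $X$ is a finite sum of eigenspaces $X_c$ of $H_\xi$.

We claim that $(X\otimes F')^{\rm sing}=0$ for every finite dimensional irreducible $\fl$-module $F'$.
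Otherwise choose $c$ of maximal real part such that $(X_c\otimes F')^{\rm sing}\neq0$ for some $F'$.
Every dominant integral weight of $[\fl,\fl]$ extends to one of $\fg_\CC$, for a Borel subalgebra contained in $\fl\oplus\fu$.
Hence there is a module $F=\bigoplus_jF_j$ whose top $H_\xi$-eigenspace $F_{j_0}$ equals $F'$ up to a character.

Filter $F$ by the eigenvalues of $H_\xi$.
This gives a finite filtration of $\Lambda\fu\otimes L\otimes F$ by complexes of $\fl$-modules, whose quotients have homology $X\otimes F_j$.
Take the singular part of the eigenspace for $c+j_0$.
For $j<j_0$ we get $(X_{c+j_0-j}\otimes F_j)^{\rm sing}$, which vanishes by the choice of $c$.
For $j=j_0$ we get a non-zero module.
It therefore survives in $H_*(\fu;L\otimes F)$, contradicting \eqref{E:nosing}.
This proves the claim.

Now suppose that a root $\alpha$ of $\fl$ is integral and that $X$ has a Verma subquotient $M_\fl(\mu)$.
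Choose an integral weight $\eta$ with $\langle\mu+\eta,\alpha^\vee\rangle=0$, and an irreducible $F'$ having $\eta$ as a weight.
Then $M_\fl(\mu+\eta)$ is a subquotient of $X\otimes F'$, which contradicts the claim.
\end{proof}

\subsection{The octonionic case}

The exceptional test datum needs a separate argument.
The operator that appears in it is a special case of Cowling's formula \cite{Co82}; we include a short derivation.

\begin{lemma}\label{L:F4}
Let $\fg=\Fiv$ and $\fp\neq\fg$.
Suppose $\Delta_\lambda$ contains a root that does not vanish on $\fa$.
Then it contains a root restricting to $2\beta$, and $C(\lambda)$ is Rockland.
\end{lemma}

\begin{proof}
The roots are $\pm e_i$, $\pm e_i\pm e_j$ and $\frac12(\pm e_0\pm e_1\pm e_2\pm e_3)$.
Here $e_0$ restricts to $2\beta$, and the roots of $\fm$ are those in the span of $e_1,e_2,e_3$.
Integrality for $\fm$ means that $\lambda_1,\lambda_2,\lambda_3\in\frac12\ZZ$ are congruent modulo $\ZZ$.
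If any other root is integral, then $\lambda_0\in\frac12\ZZ$, so $e_0\in\Delta_\lambda$.

If $\lambda_0\equiv\lambda_1$ modulo $\ZZ$, then $L(\lambda)$ is finite dimensional.
It has a finite filtration with trivial $\fr_\xi$-quotients, and $H_*(\fr_\xi,\psi;\CC)=0$ because $\fr_\xi$ is nilpotent and $\psi\neq0$.
So Proposition~\ref{P:whit} applies.

Otherwise $\Delta_\lambda$ has type $A_1\times B_3$, and $\lambda$ differs by an integral weight from the dominant regular weight $\lambda'=(1,\frac52,\frac32,\frac12)$.
By the translation principle \cite[Chapter~7]{Hu08}, $L(\lambda)$ is a direct summand of $L(\lambda')\otimes F$ for some finite dimensional $F$.
Filtering $F$ as before and using Proposition~\ref{P:whit}, we may assume $\lambda=\lambda'$.

As $\rho=(\frac{11}2,\frac52,\frac32,\frac12)$, the complex $C(\lambda')$ is a single scalar operator $D$ of Heisenberg order four, acting on densities of $E$-weight $9$.
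Use the standard coordinates $(x,z)\in\RR^8\times\RR^7$ on $N$.
Let $\mathcal L$ be the sub-Laplacian and $\mathcal L_z$ the Laplacian of the centre.
Since $\operatorname{Spin}(7)$ is transitive on $S^7\times S^6$, the operator $D$ is a non-zero linear combination of $\mathcal L^2$ and $\mathcal L_z$.

It annihilates the constants and commutes with the inversion \cite{CDKR91}.
Away from the origin it therefore annihilates the image of the constant density under the inversion, which is a multiple of
$$
f=(s^2+|z|^2)^{-9/2},\qquad s=|x|^2/4.
$$
On functions of $s$ and $z$ we have $\mathcal L=s(\partial_s^2+\mathcal L_z)+4\partial_s$.
This gives $\mathcal Lf=\partial_sf$, and then
$$
\mathcal L^2f=\partial_s\mathcal Lf-(\partial_s^2+\mathcal L_z)f=-\mathcal L_zf\neq0.
$$
Thus $D$ is a multiple of $\mathcal L^2+\mathcal L_z$.
This operator acts by $|\xi|^4$ in the characters.
In the Schr\"odinger representations it acts on $S^j\fw$ by $((2j+4)^2-1)|\xi|^2$.
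In both cases it is invertible on smooth vectors.
\end{proof}

\subsection{The root criterion}

It remains to compare the roots of the algebras $\fl_\xi$ with the restricted roots.

\begin{proof}[Proof of Theorem~\ref{thmC}]
We may assume that $\fg$ is simple.
Indeed, if $\fg=\fg'\oplus\fg''$, then $L(\lambda)=L'\otimes L''$.
For a test datum of $\fg'$, the homology in Proposition~\ref{P:whit} is that of $L'$ tensored with the non-zero space $H_*((\fn^+\cap\fg'')_\CC;L'')$.
The roots of $\fg_0$ are integral, so only those $\gamma$ with $\gamma(E)>0$ matter.

Let $\fg=\Fiv$.
If the root condition holds, then $C(\lambda)$ is Rockland by Lemma~\ref{L:F4}.
Conversely, let $C(\lambda)$ be Rockland.
Propositions~\ref{P:whit}, \ref{P:verma} and~\ref{P:BGG}, applied with $\gamma=\beta$, give an integral root which does not vanish on $\fa$.
The root condition then follows from Lemma~\ref{L:F4}.

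For all other $\fg$, the same three propositions show that $C(\lambda)$ is Rockland if and only if every $\fl_\xi$ has a root in $\Delta_\lambda$.
If $2\gamma\notin\Sigma$, then the roots of $\fl_\xi$ restrict to $\pm\gamma$.
So the root condition is necessary.

To see that it is sufficient, suppose first that $2\gamma\notin\Sigma$, and put $n=\dim\fg_\gamma$.
The spaces $\fg_{\pm\gamma}$ generate $\mathfrak{so}(n+1,1)$.
Extend $\gamma$ by zero on $\ft$.
The roots restricting to $\gamma$ are $\gamma\pm\varepsilon_j$ with $1\leq j\leq n/2$, together with $\gamma$ itself if $n$ is odd.
Here $\gamma$ and the $\varepsilon_j$ are orthogonal and of equal length.
One of these roots is integral by assumption, and $\Delta_\lambda$ is stable under the Weyl group of $\mathfrak{so}(n)\subseteq\fm$.

If $n$ is even, then $\fl_\xi$ has the roots $\gamma\pm\varepsilon_j$ for one $j$.
For $n=2$ these are all the roots restricting to $\gamma$, and for $n\geq4$ the Weyl group is transitive on the $\pm\varepsilon_j$.
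In either case $\fl_\xi$ has an integral root.
If $n$ is odd, then $\fl_\xi$ has the root $\gamma$.
When one of $\gamma\pm\varepsilon_j$ is integral, so is the other, and then so is $\gamma$, because $\gamma^\vee=(\gamma+\varepsilon_j)^\vee+(\gamma-\varepsilon_j)^\vee$.

Finally, suppose $2\gamma\in\Sigma$.
Then $\dim\fg_{2\gamma}$ is $1$, $3$ or $7$, so the root $2\gamma$ is integral by the case just treated.
It vanishes on $\ft\oplus\ker\gamma$ and is thus a root of $\fl_\xi$.
\end{proof}

In the following examples $\fp$ is the stabilizer of a maximal isotropic subspace and $q\geq1$.
The modules $L(\lambda)$ are infinite dimensional.

\begin{example}[Shilov boundaries]
Let $\fg=\mathfrak{su}(p,q)$ with $p>q$, and let
$$
\lambda=(a_1,\dots,a_q\mid b_1,\dots,b_{p-q}\mid a_{q+1},\dots,a_{2q}).
$$
Suppose that all $a_i-a_{i+1}$ and $b_j-b_{j+1}$ are positive integers, and that $a_1-b_1\in\CC\setminus\ZZ$.
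Then $\Delta_\lambda$ has type $A_{2q-1}\times A_{p-q-1}$.
The first factor restricts onto the non-multipliable roots $\pm e_i\pm e_j$ and $\pm2e_i$.
We obtain one-parameter families of Rockland complexes of length $q^2$.
For $q=1$ they include the Folland--Stein operators \cite{FS74} with non-integral parameter.
If instead the integral roots form the system $A_{p-1}\times A_{q-1}$ of the first $p$ and the last $q$ coordinates, then no integral root restricts to $2e_i$, and $C(\lambda)$ is not Rockland.
\end{example}

\begin{example}[Dirac operators in several variables]\label{Ex:so}
Let $\fg=\mathfrak{so}(n+q,q)$ with $n\geq3$ odd, and let
$$
\lambda=\bigl(q-\tfrac12,\dots,\tfrac32,\tfrac12\bigm|\tfrac{n-1}2,\dots,2,1\bigr).
$$
This is the weight studied by Franek \cite{Fr07}, and the first operator of $C(\lambda)$ is the parabolic Dirac operator in $q$ variables from $\RR^n$.
Here $\Delta_\lambda$ has type $B_q\times B_{(n-1)/2}$, and the first factor restricts onto $\Sigma$.
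Hence $C(\lambda)$ is Rockland, with no restriction on the size of $q$ relative to $n$.
\end{example}

\begin{example}[Quaternionic isotropic Grassmannians]
Let $\fg=\mathfrak{sp}(p,q)$ with $p\geq q$.
Take a dominant regular $\lambda$ whose first $2q$ coordinates lie in $\frac12+\ZZ$ and whose other coordinates are integers.
Then $\Delta_\lambda$ has type $D_{2q}\times C_{p-q}$.
The first $2q$ coordinates restrict to $\fa$ in equal pairs, so the factor $D_{2q}$ yields all restricted roots $\pm e_i\pm e_j$ and $\pm2e_i$.
Thus $C(\lambda)$ is Rockland.
\end{example}

\end{document}
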